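\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{S^{n-1}}
\newcommand{\Ko}{\mathcal{K}^n_o}
\newcommand{\Koo}{\mathcal{K}^n_{(o)}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\VG}{\widetilde{V}_G}
\newcommand{\CG}{\widetilde{C}_G}
\newcommand{\Cq}{\widetilde{C}_q}
\newcommand{\ee}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[The general dual Orlicz-Minkowski problem]{The general dual Orlicz-Minkowski problem and the dual Minkowski problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gardner, Hug, Xing, and Ye solved the Minkowski problem $(\psi\circ h_K)\mu=\tau\,\CG(K,\cdot)$ for increasing $G$ when $\psi(t)=o(t)$ at $0$ and $\psi$ satisfies a growth condition at infinity. For $G$ of power type near $0$, we solve it for every positive continuous $\psi$ with a finite limit at $0$. If this limit is positive, we assume a subspace inequality for $\mu$, but no symmetry.

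In particular, for every $q>0$, each finite Borel measure on $\sph$ satisfying the $q$th subspace mass inequality is the $q$th dual curvature measure of a convex body containing the origin. This removes the evenness assumption from the known solution of the dual Minkowski problem. For $0<q\le1$, we characterize the dual curvature measures of polytopes with the origin in their interiors. For $n\ge3$, we show that the origin cannot in general be required to be an interior point, even if $\mu$ has a smooth positive density.
\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks which measures on the unit sphere $\sph$ arise from a convex body by differentiating a given geometric functional. Volume leads to the classical problem and to Lutwak's $L_p$ version \cite{Lu}. In the logarithmic case $p=0$, the mass that the measure gives to subspaces becomes an obstruction. B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ} found the exact condition for even measures. After work on discrete measures by Zhu \cite{Zhu} and B\"or\"oczky, Heged\H{u}s, and Zhu \cite{BHZ}, Chen, Li, and Zhu \cite{CLZ} proved that this condition remains sufficient without evenness.

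The dual Minkowski problem of Huang, Lutwak, Yang, and Zhang \cite{HLYZ} concerns the $q$th dual curvature measures $\Cq(K,\cdot)$, and is the logarithmic problem when $q=n$. For $0<q<n$, the papers \cite{BHP,BLYZZ,HLYZ,Zhao} together show that a nonzero finite even measure $\mu$ equals $\Cq(K,\cdot)$ for an origin-symmetric convex body $K$ precisely when the \emph{subspace mass inequality}
\begin{equation}\label{smi}
\frac{\mu(L\cap\sph)}{\mu(\sph)}<\min\left\{\frac{\dim L}{q},1\right\}
\end{equation}
holds for all subspaces $L$ with $0<\dim L<n$. Shan \cite{Shan} and B\"or\"oczky, Mui, and Zhang \cite{BMZ} recently replaced evenness by invariance under a group without nonzero fixed points. In the absence of symmetry, S.~Chen and Li \cite{SCL} treated positive densities in the plane, and Monahan \cite{Mon} has given a topological approach to the discrete problem. For general measures and $0<q\ne n$, the sufficiency of \eqref{smi} appears to have remained open.

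Both problems, as well as the $L_p$ dual Minkowski problem of \cite{LYZ}, belong to the framework of general dual Orlicz curvature measures developed in \cite{GHWXY,GHXY}. In the notation of Section~\ref{prel}, the question of \cite[Problem~6.1]{GHXY} is the following.

\emph{Given $G$, $\psi$, and a finite Borel measure $\mu$ on $\sph$, find a convex body $K$ containing the origin and a constant $\tau$ with}
\begin{equation}\label{main}
(\psi\circ h_K)\mu=\tau\,\CG(K,\cdot).
\end{equation}

Gardner, Hug, Xing, and Ye \cite[Theorem~6.3]{GHXY}, extending \cite{BF}, solved \eqref{main} for $G_t>0$ and $\mu$ not concentrated on a closed hemisphere. They assumed that $\psi(t)/t\to0$ as $t\to0+$ and that $\int_1^\infty\psi(s)s^{-1}ds=\infty$; for $\psi(t)=t^p$ this means $p>1$. Powers with $0<p\le1$ were considered in \cite{HCL,LuPu}. The strongest general result known to us is due to Li, Sheng, Ye, and Yi \cite[Theorem~1.2]{LSYY}, who also let $\psi$ depend on the direction. They keep the condition at infinity and weaken the one at $0$ to $\psi(0+)=0$ and $\int_0^1\psi(s)s^{-1}ds<\infty$. This excludes functions such as $1/\log(2+1/t)$, and it excludes $\psi\equiv1$, the case of the dual Minkowski problem.

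Our main result, Theorem~\ref{general}, contains the existence statement of \cite[Theorem~6.3]{GHXY} and imposes no condition at infinity. When $tG_t(t,u)$ is comparable to $t^q$ near $0$, it applies to \emph{every} positive continuous $\psi$ with a finite limit at $0$. If the limit is $0$, nothing further is asked of $\mu$; if it is positive, we assume \eqref{smi}.

From this we deduce in Theorem~\ref{dual} that \emph{for every $q>0$, condition \eqref{smi} alone implies that $\mu=\Cq(K,\cdot)$ for a convex body $K$ containing the origin}. For $0<q\le1$ this covers every measure not concentrated on a great subsphere. Theorem~\ref{poly} provides polytopes with the origin in their interiors, and a necessary and sufficient condition when $0<q\le1$. (We have not seen the full text of \cite{Mon}, which may overlap with this discrete statement.) Two negative results delimit what can be expected. Proposition~\ref{sharp} shows that the constants in Theorem~\ref{poly} are optimal for $1<q<n$. Theorem~\ref{boundary} shows that for $n\ge3$ and every $q>0$, there are smooth positive densities for which \emph{all} solutions have the origin on their boundaries. For $q>1$ our conditions are sufficient but not necessary, and a full characterization remains open, as it does for $q=n$.

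When $q=n$, one can maximize over translates of $K$ before minimizing, as in \cite{CLZ,CW,Zhu}, because volume is translation invariant. Dual volumes are not. In Section~\ref{disc} we use instead a minimax over $n$-parameter families of polytopes. The compactness that it needs comes from Theorem~\ref{entropy}, the main new estimate, which compares $h_K$ with the width of the intersection of $K$ with a suitably chosen ball. Section~\ref{gen} passes to general measures, and Section~\ref{dmp} is devoted to the dual Minkowski problem.

\section{Preliminaries and Background}\label{prel}

Throughout, $n\ge2$, $o$ is the origin, $B^n$ is the unit ball, $V_n$ is volume, and $\kappa_n=V_n(B^n)$. A subspace $L$ is \emph{proper} if $0<\dim L<n$, and $\mu(L)$ stands for $\mu(L\cap\sph)$. A measure is \emph{discrete} if its support is finite. We put $a_+=\max\{a,0\}$ and $\log_+t=(\log t)_+$. The letters $c$ and $C$ denote positive constants that may change from line to line. Standard facts about convex sets can be found in \cite{Sch}.

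Let $\Ko$ be the class of compact convex sets containing $o$, and $\Koo$ the class of those containing $o$ in their interiors. A \emph{convex body} has nonempty interior. We write $h_K$, $\rho_K$, $\nu_K$, and $S(K,\cdot)$ for the support function, radial function, outer unit normal, and surface area measure of $K$, and set
$$b_K(u)=h_K(u)+h_K(-u),\qquad R(K)=\max\{|x|:x\in K\}.$$
For a convex body $K\in\Ko$, let $\Xi_K$ be the set of boundary points lying in a supporting hyperplane through $o$. Thus $\Hm(\Xi_K)=S(K,\{h_K=0\})$.

A convex body is \emph{centered} if its centroid is $o$. In that case $-K\subset nK$, so $b_K\le(n+1)h_K$. By translation invariance, every convex body satisfies
\begin{equation}\label{width}
\int_{\partial K}b_K(\nu_K(x))\,dx\le n(n+1)V_n(K).
\end{equation}
The monotonicity of surface area gives
\begin{equation}\label{area}
\Hm(\partial K\cap aB^n)\le n\kappa_na^{n-1}\quad\text{for }a>0.
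\end{equation}
By John's theorem, $x+E\subset K\subset x+nE$ for some point $x$ and origin-symmetric ellipsoid $E$. We refer to the semiaxes $a_1\le\dots\le a_n$ of $E$ as those of $K$.

Let $\Sigma_d(v)=\{u\in\sph:\langle u,v\rangle\ge d\}$. For $0<d<1$, call a probability measure $\mu$ on $\sph$ \emph{$d$-spread} if $\mu(\Sigma_d(v))\ge d$ for all $v\in\sph$. Then
\begin{equation}\label{spread}
\mu(\{h_K\ge dR(K)\})\ge d\quad\text{for }K\in\Ko.
\end{equation}
If a probability measure $\mu$ is not concentrated on a closed hemisphere, there is a $d$ such that all probability measures in a weak neighborhood of $\mu$ are $d$-spread. Indeed, $\min_v\int\langle u,v\rangle_+d\mu(u)$ is positive and weakly continuous in $\mu$, and the integral is at most $d+\mu(\Sigma_d(v))$.

\subsection{General dual volumes and curvature measures}
As in \cite[Theorem~6.3]{GHXY}, we always assume that $G:[0,\infty)\times\sph\to[0,\infty)$ is continuous, that $G_t=\partial G/\partial t>0$ for $t>0$, and that $tG_t(t,u)$ is continuous on $[0,\infty)\times\sph$ when given the value $0$ at $t=0$. Only $G_t$ enters \eqref{main}, so we normalize $G(0,u)=0$. The function $\psi:[0,\infty)\to[0,\infty)$ is always continuous, and positive on $(0,\infty)$.

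Put $w(x)=|x|^{1-n}G_t(|x|,x/|x|)$. For a convex body $K\in\Ko$ and a Borel set $E\subset\sph$,
\begin{align}
\VG(K)&=\int_{\sph}G(\rho_K(u),u)\,du=\int_Kw(x)\,dx,\notag\\
n\,\CG(K,E)&=\int_{\partial K}1_E(\nu_K(x))\,\langle x,\nu_K(x)\rangle\,w(x)\,dx\label{bdry}\\
&=\int_{\{\rho_K>0\}}1_E\big(\nu_K(\rho_K(u)u)\big)\,\rho_K(u)\,G_t(\rho_K(u),u)\,du;\label{rad}
\end{align}
see \cite[Section~5]{GHXY}. Both quantities are zero if $K$ has empty interior. The measure $\CG(K,\cdot)$ vanishes on $\{h_K=0\}$, and $\widetilde C_{G,\psi}(K,\cdot)$ is the measure with density $1/(\psi\circ h_K)$ with respect to it. By \cite[Lemma~3.2 and Proposition~5.2(iii)]{GHXY}, $\VG(K)$ is continuous and $\CG(K,\cdot)$ is weakly continuous in $K\in\Ko$.

For $G(t,u)=t^q/q$ with $q>0$, the measure $\CG(K,\cdot)$ is $\Cq(K,\cdot)$, which is homogeneous of degree $q$ in $K$. In this case we denote $\VG(K)$ by
$$I_q(K)=\int_K|x|^{q-n}dx=\frac nq\,\Cq(K,\sph).$$

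Given distinct $u_1,\dots,u_m\in\sph$ not contained in a closed hemisphere, let
\begin{equation}\label{Py}
P(y)=\{x\in\R^n:\langle x,u_i\rangle\le e^{y_i}\text{ for }i=1,\dots,m\},\qquad y\in\R^m.
\end{equation}
Then $P(y)\in\Koo$ depends continuously on $y$. We have $h_{P(y)}(u_i)\le e^{y_i}$, with equality if $\CG(P(y),\{u_i\})>0$. The variational formula \cite[Theorem~5.3]{GHWXY} (see also the proof of \cite[Theorem~4.4]{GHXY}) shows that $\VG(P(y))$ is a $C^1$ function of $y$, with
\begin{equation}\label{var}
\frac{\partial}{\partial y_i}\VG(P(y))=n\,\CG(P(y),\{u_i\}).
\end{equation}

\section{An entropy estimate without symmetry}

Fix $q>0$. For probability measures $\mu$ we consider the condition
\begin{equation}\label{sub}
\mu(L)<\frac{\dim L}{q}.
\end{equation}
Following \cite{BHZ}, a proper subspace $L$ is \emph{essential} for a discrete measure $\mu$ if the atoms of $\mu$ in $L$ are not contained in a closed hemisphere of $L\cap\sph$.

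Let $0<\theta<1/q$, $A>0$, and $K\in\Koo$. We say that $(\mu,K)$ has \emph{property $W(\theta,A)$} if
\begin{equation}\label{W}
\int_{\sph}\log b_Q\,d\mu\ge\theta\log\frac{V_n(Q)}{\kappa_n}-A
\end{equation}
for all $Q=(r^{-1}K)\cap B^n$ with $0<r\le R(K)$. The first lemma involves only widths, and is an adaptation of the partition argument used for symmetric bodies in \cite{BLYZ,BLYZZ,Zhao}.

\begin{lemma}\label{widthlemma}
Let $\mu$ be a probability measure not concentrated on a closed hemisphere.

\noindent{\rm(i)} If \eqref{sub} holds for all proper $L$, there are $\theta$ and $A$ such that $(\mu',K)$ has property $W(\theta,A)$ for all $K\in\Koo$ and all probability measures $\mu'$ in a weak neighborhood of $\mu$.

\noindent{\rm(ii)} If $\mu$ has support $\{u_1,\dots,u_m\}$ and \eqref{sub} holds for all essential $L$, there are $\theta$ and $A$ such that $(\mu,P(y))$ has property $W(\theta,A)$ for all $y\in\R^m$.
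\end{lemma}

\begin{proof}
If not, there are $\theta_j\uparrow1/q$, $\mu_j\to\mu$, and $Q_j=K_j\cap B^n$ with $K_j\in\Koo$ and $R(K_j)\ge1$, such that
\begin{equation}\label{contra}
\int_{\sph}\log b_{Q_j}\,d\mu_j<\theta_j\log\frac{V_n(Q_j)}{\kappa_n}-j.
\end{equation}
In case (ii), $\mu_j=\mu$ and $K_j$ has the form \eqref{Py}. Let $x_j+E_j\subset Q_j\subset x_j+nE_j$, where $E_j$ has semiaxes $a_{1j}\le\dots\le a_{nj}$ in orthonormal directions $e_{1j},\dots,e_{nj}$. Then $1/(2n)\le a_{nj}\le1$. Passing to a subsequence, assume that $e_{ij}\to e_i$ and that each ratio $a_{kj}/a_{k+1,j}$ converges. Let $N$ be the set of $k$ for which the limit is $0$, and let $L_k$ be the span of $e_1,\dots,e_k$.

In case (ii), $L_k$ is essential for $k\in N$. Suppose instead that a unit vector $v\in L_k$ satisfies $\langle u_i,v\rangle\le0$ for all $u_i\in L_k$. There is a $c\in(0,1)$ with $h_{E_j}(u_i)\ge ca_{k+1,j}$ for all $u_i\notin L_k$ and large $j$. Hence $x_j+ca_{k+1,j}v$ satisfies all the inequalities defining $K_j$. Half of this point lies in $Q_j$, as does $x_j/2$, so $ca_{k+1,j}v\in4nE_j$. Thus $c|\langle v,e_{ij}\rangle|\le4na_{kj}/a_{k+1,j}\to0$ for $i\le k$, which contradicts $v\in L_k$.

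In both cases, then, $\mu(L_k)<k/q$ for $k\in N$. Choose $\theta\in(0,1/q)$ and $t\in(0,1/n)$ so that
$$\mu\big(\{u:\max_{i>k}|\langle u,e_i\rangle|\le2t\}\big)<k\theta\quad\text{for }k\in N.$$
By weak convergence, the sets $A_{kj}=\{u:\max_{i>k}|\langle u,e_{ij}\rangle|<t\}$ satisfy $\mu_j(A_{kj})\le k\theta$ for $k\in N$ and large $j$. If $l$ is the largest index with $|\langle u,e_{lj}\rangle|\ge t$, then $b_{Q_j}(u)\ge ta_{lj}$, and $u\in A_{kj}$ exactly when $k\ge l$. Therefore
$$\log b_{Q_j}\ge\log(ta_{nj})+\sum_{k=1}^{n-1}1_{A_{kj}}\log\frac{a_{kj}}{a_{k+1,j}}.$$
The terms with $k\notin N$ are bounded, so integration yields
$$\int_{\sph}\log b_{Q_j}\,d\mu_j\ge\theta\sum_{k=1}^{n-1}k\log\frac{a_{kj}}{a_{k+1,j}}-C\ge\theta\log\frac{V_n(Q_j)}{\kappa_n}-C.$$
As $V_n(Q_j)\le\kappa_n$, this contradicts \eqref{contra} for large $j$.
\end{proof}

We measure the degeneracy of $K\in\Koo$ by
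$$X(K)=\log\frac{\kappa_nR(K)^n}{V_n(K)}\ge0.$$
When $R(K)=1$, put, for $k=0,1,\dots$,
$$K_k=K\cap2^{-k}B^n,\quad m_k=2^{k(n-q)}V_n(K_k),\quad D_k=\{x:2^{-k-1}<|x|\le2^{-k}\}.$$
There is an $x\in K$ with $|x|=2^{-k}$, and $\frac45x+\frac15K_k\subset K\cap D_k\subset K_k$. Hence, with $C=C(n,q)$,
\begin{equation}\label{dyadic}
C^{-1}\sum_km_k\le I_q(K)\le C\sum_km_k.
\end{equation}
Using the term $k=0$, the bound $m_k\le\kappa_n2^{-kq}$, and scaling, we obtain for all $K\in\Koo$
\begin{equation}\label{IR}
C^{-1}e^{-X(K)}R(K)^q\le I_q(K)\le CR(K)^q.
\end{equation}

In general $\int\log h_K\,d\mu$ has no lower bound in terms of $I_q(K)$, since $o$ may be close to $\partial K$. The next theorem provides one for bodies that solve the Minkowski problem in a very rough sense.

\begin{theorem}\label{entropy}
Let $\mu$ be $d$-spread, let $K\in\Koo$, and let $(\mu,K)$ have property $W(\theta,A)$. Let $\Lambda>0$, and suppose that $K$ is centered or that
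\begin{equation}\label{dom}
\mu\le\Lambda\,\frac{\Cq(K,\cdot)}{I_q(K)}.
\end{equation}
Then
\begin{equation}\label{ent}
\int_{\sph}\log h_K\,d\mu-\frac1q\log I_q(K)\ge\eta X(K)-C,
\end{equation}
where $\eta=\min\{1/q-\theta,\,d/(2n)\}$ and $C=C(n,q,d,A,\Lambda)$.
\end{theorem}

\begin{proof}
The hypotheses and the conclusion are invariant under dilations, so let $R(K)=1$. Write $h=h_K$, $b_k=b_{K_k}$, and $s=qd/2<q$. Since $m_k\le\kappa_n2^{-kq}$, the sequence $2^{sk}m_k$ attains its maximum at some $k=l$. By \eqref{dyadic},
\begin{equation}\label{scale}
m_k\le2^{s(l-k)}m_l\ \text{ for all }k,\qquad I_q(K)\le C2^{sl}m_l.
\end{equation}

We claim that
\begin{equation}\label{claim}
\int_{\sph}\log_+(b_l/h)\,d\mu\le C.
\end{equation}
If $K$ is centered, this follows from $b_l\le b_K\le(n+1)h$. Assume \eqref{dom}. Let $x\in\partial K\cap D_k$ and $u=\nu_K(x)$. As $o,x\in K_k$, we have $h(u)=\langle x,u\rangle\le b_k(u)$. Moreover $K_l\subset2^{(k-l)_+}K_k$, by convexity. So at $u$,
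$$h\log_+(b_l/h)\le h\,(k-l)_+\log2+h\log(b_k/h)\le\big(1+(k-l)_+\big)b_k.$$
Now $\partial K\cap D_k\subset\partial K_k$, and $\nu_K=\nu_{K_k}$ almost everywhere on this set. We use \eqref{bdry}, then \eqref{width} for each $K_k$, and then \eqref{scale} and \eqref{dyadic}:
\begin{align*}
\int_{\sph}\log_+(b_l/h)\,d\Cq(K,\cdot)&\le C\sum_k\big(1+(k-l)_+\big)m_k\\
&\le C\sum_km_k+Cm_l\sum_{i\ge1}i2^{-si}\le CI_q(K).
\end{align*}
Together with \eqref{dom}, this proves \eqref{claim}.

We have $b_l\le2^{1-l}$, while by \eqref{spread}, $h\ge d$ on a set of $\mu$-measure at least $d$. Hence $\int\log_+(h/b_l)\,d\mu\ge dl\log2-C$. Let $Z=\log(\kappa_n/V_n(2^lK_l))\ge0$. From \eqref{claim}, and \eqref{W} with $Q=2^lK_l$, we get
$$\int_{\sph}\log h\,d\mu\ge\int_{\sph}\log b_l\,d\mu+dl\log2-C\ge(d-1)l\log2-\theta Z-C.$$
On the other hand, $m_l=\kappa_n2^{-lq}e^{-Z}$, so \eqref{scale} gives
$$\frac1q\log I_q(K)\le\Big(\frac d2-1\Big)l\log2-\frac Zq+C.$$
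The left side of \eqref{ent} is therefore at least $\frac d2\,l\log2+(\frac1q-\theta)Z-C$. Finally, $K_l\subset K$ implies $X(K)\le nl\log2+Z$.
\end{proof}

\section{The Minkowski problem for discrete measures}\label{disc}

In this section $\mu=\sum_{i=1}^m\lambda_i\delta_{u_i}$ is a $d$-spread probability measure, with $\lambda_i>0$ and distinct $u_i$, and $P(y)$ is given by \eqref{Py}.

For one application we keep track of a finite group $\Gamma\subset O(n)$ leaving $\mu$ invariant; the main case is the trivial group. The group permutes the $u_i$, and hence the coordinates of $\R^m$. Let $Y\subset\R^m$ and $F\subset\R^n$ be the subspaces of fixed vectors. For $y\in Y$, the polytope $P(y)$ is $\Gamma$-invariant and its centroid lies in $F$.

The polytope $P_0=P(0)$ satisfies $B^n\subset P_0\subset d^{-1}B^n$. Let $p_0$ be its centroid. Given $r>0$, define
$$\gamma_0(\xi)=\big(\log(r(1-\langle\xi,u_i\rangle))\big)_{i=1}^m,\qquad\xi\in\inte P_0,$$
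so that $P(\gamma_0(\xi))=r(P_0-\xi)$. Given $s\in(0,1)$ with $p_0\in\inte(sP_0)$, let $D=F\cap sP_0$, and let $\partial D$ be its boundary in $F$ (empty if $F=\{o\}$). For $\xi\in\partial D$, some coordinate of $\gamma_0(\xi)$ equals $\log(r(1-s))$. Let $\mathcal A$ be the set of continuous maps $\gamma:D\to Y$ that agree with $\gamma_0$ on $\partial D$.

The following saddle point lemma rests on the usual deformation argument; compare \cite[Chapter~2]{Wil}.

\begin{lemma}\label{minimax}
Let $J\in C^1(\R^m)$ be $\Gamma$-invariant and let $a\in\R$. Suppose that $J(y)\ge a$ whenever $P(y)$ is centered, and that $J\circ\gamma_0\le a-1$ on $\partial D$. Then
$$\ell=\inf_{\gamma\in\mathcal A}\max_DJ\circ\gamma\ge a.$$
If $0<\ee<1$ and $\gamma\in\mathcal A$ satisfies $\max J\circ\gamma\le\ell+\ee$, there are $\xi\in D$ and $y\in Y$ with
$$J(\gamma(\xi))\ge\ell-\ee,\quad|y-\gamma(\xi)|\le\sqrt\ee,\quad J(y)\le\ell+2\ee,\quad|\nabla J(y)|\le3\sqrt\ee.$$
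\end{lemma}

\begin{proof}
For $\gamma\in\mathcal A$, the centroid $g(\xi)\in F$ of $P(\gamma(\xi))$ is continuous in $\xi$ and equals $r(p_0-\xi)$ on $\partial D$. It has a zero. This is trivial if $F=\{o\}$. Otherwise, if there were no zero, following the ray from $p_0$ in the direction $-g(\xi)$ would define a retraction of $D$ onto $\partial D$. Hence $\ell\ge a$.

Let $S=\gamma(D)\cap\{J\ge\ell-\ee\}$, and let $S'$ be the compact set of $y\in Y$ with $\operatorname{dist}(y,S)\le\sqrt\ee$ and $J(y)\le\ell+2\ee$. Suppose that $|\nabla J|>3\sqrt\ee$ on $S'$. By invariance, $\nabla J(y)\in Y$ for $y\in Y$. So there is a smooth compactly supported vector field $Z$ on $Y$ with $|Z|\le1$, and with $\langle Z,\nabla J\rangle\le-2\sqrt\ee$ on $S'$. Under its flow $\Phi_t$, points of $S$ stay in $S'$ for $0\le t\le\sqrt\ee$, and $J$ decreases at rate at least $2\sqrt\ee$. Choose a continuous $\chi:D\to[0,1]$ that is $0$ where $J\circ\gamma\le\ell-\ee$ and $1$ where $J\circ\gamma\ge\ell-\ee/2$. Then $\xi\mapsto\Phi_{\sqrt\ee\chi(\xi)}(\gamma(\xi))$ belongs to $\mathcal A$, and $J\le\ell-\ee/2$ on its image. This contradicts the definition of $\ell$.
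\end{proof}

\begin{lemma}\label{limit}
Suppose that $\inf\psi>0$. Let $y^k\in\R^m$ and $\tau_k>0$ be such that $\tau_k$ and $R(P(y^k))$ are bounded and
\begin{equation}\label{PS}
\lambda_i\psi(e^{y^k_i})-\tau_k\,\CG(P(y^k),\{u_i\})\to0\quad\text{for }i=1,\dots,m.
\end{equation}
Then a subsequence of $(y^k,\tau_k)$ converges to some $(y,\tau)$ with $\tau>0$, and $P(y)$ satisfies \eqref{main}.
\end{lemma}

\begin{proof}
For large $k$ we have $\CG(P(y^k),\{u_i\})\ge c>0$, so $e^{y_i^k}=h_{P(y^k)}(u_i)$. Along a subsequence, $\tau_k\to\tau$ and $P(y^k)\to P\in\Ko$. Weak continuity gives $\CG(P,\{u_i\})\ge c$, which forces $h_P(u_i)>0$. Thus $y^k$ converges, and we may pass to the limit in \eqref{PS}.
\end{proof}

We first treat the case $\psi(0)>0$, assuming that for some $q,c_0>0$,
\begin{equation}\label{power}
c_0^{-1}t^q\le tG_t(t,u)\le c_0t^q\quad\text{for }(t,u)\in(0,1]\times\sph.
\end{equation}

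\begin{theorem}\label{positive}
Let $\psi(0)>0$, let \eqref{power} hold, and let $(\mu,P(y))$ have property $W(\theta,A)$ for all $y$. Then some $P=P(y)$ satisfies \eqref{main} with $\tau>0$, and
\begin{equation}\label{uniform}
P\subset B^n,\qquad\VG(P)\ge v,
\end{equation}
where $v>0$ depends only on $n,G,\psi,d,\theta,A$. If $\mu$ and each $G(t,\cdot)$ are $\Gamma$-invariant, $P$ can be chosen $\Gamma$-invariant.
\end{theorem}

\begin{proof}
We may assume that $\psi(0)=1$. Let $\eta$ be as in Theorem~\ref{entropy} and $\ee_0=\eta q/4<1/4$. Choose $t_0\in(0,1]$ with $|\psi-1|\le\ee_0$ on $[0,t_0]$. Our solution will lie in $t_0B^n$. We are therefore free to redefine $\psi(t)=\psi(t_0)$ for $t\ge t_0$ and $G_t(t,u)=t^{q-1}G_t(1,u)$ for $t\ge1$. Then $\VG$ and $\CG$ agree with $I_q$ and $\Cq$ up to the factor $c_0$.

For $r>0$, define
$$\varphi(t)=\int_r^t\frac{\psi(z)}z\,dz,\quad T(y)=\log\frac{\VG(P(y))}{r^q},\quad J(y)=\sum_{i=1}^m\lambda_i\varphi(e^{y_i})+T(y)^2.$$
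In this proof, constants depend only on $n,q,c_0,d,\theta,A$, and in particular not on $r$.

Let $\Lambda=4nc_0^2/q$. We claim that if $P=P(y)$ is centered or satisfies \eqref{dom}, then
\begin{equation}\label{coercive}
J(y)\ge\frac\eta2X(P)+|T(y)|-C.
\end{equation}
Put $f=\log h_P-\frac1q\log\VG(P)$. Theorem~\ref{entropy} gives $\int f\,d\mu\ge\eta X(P)-C$, and \eqref{IR} gives $f\le X(P)/q+C$. As $|f|=2f_+-f$, it follows that $\int|f|\,d\mu\le2X(P)/q+C$. Next, $\log(h_P/r)=f+T(y)/q$, the function $\varphi$ is increasing, and $\varphi(t)\ge\log(t/r)-\ee_0|\log(t/r)|$. Consequently
$$\sum_i\lambda_i\varphi(e^{y_i})\ge\int_{\sph}\varphi(h_P)\,d\mu\ge\Big(\eta-\frac{2\ee_0}q\Big)X(P)-\frac2q|T(y)|-C,$$
and adding $T(y)^2$ yields \eqref{coercive}.

For $\xi\in\inte P_0$, the body $r(P_0-\xi)$ contains a ball of radius $r$ and lies in $(2r/d)B^n$. Thus $|T\circ\gamma_0|\le C$ by \eqref{IR}. The coordinates of $\gamma_0$ are at most $\log(2r/d)$, so $J\circ\gamma_0\le C$. Since $\varphi(0+)=-\infty$, the supremum of $J\circ\gamma_0$ on $\partial D$ tends to $-\infty$ as $s\to1$. In view of \eqref{coercive}, Lemma~\ref{minimax} applies for $s$ close to $1$, with $\ell\le C$. It provides $y^k\in Y$ with $J(y^k)\le C$ and $\nabla J(y^k)\to0$.

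Write $P^k=P(y^k)$. By \eqref{var}, relation \eqref{PS} holds with $\tau_k=-2nT(y^k)/\VG(P^k)$. Since $3/4\le\psi\le5/4$, for large $k$ we have $\tau_k>0$ and $\mu/2\le\tau_k\CG(P^k,\cdot)\le2\mu$. Hence
$$\mu\le4\,\frac{\CG(P^k,\cdot)}{\CG(P^k,\sph)}\le\Lambda\,\frac{\Cq(P^k,\cdot)}{I_q(P^k)}.$$
Now \eqref{coercive} shows that $X(P^k)+|T(y^k)|\le C$. Therefore $\VG(P^k)\ge r^q/C$, the $\tau_k$ are bounded, and $R(P^k)\le Cr$ by \eqref{IR}. Take $r=t_0/C$ with this last constant, and apply Lemma~\ref{limit}.
\end{proof}

When $\psi(0)=0$, no subspace condition is needed. We assume one of the following:
\begin{gather}
\int_0^1\frac{\psi(t)}t\,dt<\infty;\label{dini}\\
G(t,u)\le c_0t^\alpha\ \text{ on }[0,1]\times\sph\text{ for some }\alpha,c_0>0.\label{holder}
\end{gather}
Under \eqref{holder}, compactness is obtained from Struwe's monotonicity trick \cite{Str}, in the manner of \cite{Jea}.

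\begin{theorem}\label{zero}
Let $\psi(0)=0$ and assume \eqref{dini} or \eqref{holder}. There is a $v=v(n,G,\psi,d)>0$ with the following property. For each $\ee>0$ there are $\tau>0$, a polytope $P=P(y)$ satisfying \eqref{uniform}, and a function $\zeta$ on $\{u_1,\dots,u_m\}$ with $|\zeta|\le\ee$, such that
$$(\psi\circ h_P+\zeta)\mu=\tau\,\CG(P,\cdot).$$
Under \eqref{dini} one can take $\zeta\le0$, and under \eqref{holder} one can take $\zeta\ge0$.
\end{theorem}

\begin{proof}
Constants now depend only on $n,G,\psi,d$. As $P$ will lie in $B^n$, we may redefine $\psi(t)=\psi(1)$ and $G_t(t,u)=t^{-2}G_t(1,u)$ for $t\ge1$. Then $G$ and $tG_t$ are bounded, and $V_\infty=\int_{\R^n}w\,dx$ is finite. Let
$$\psi_d=\min_{t\ge d}\psi(t),\qquad c_1=\sup_{t\ge d,\ u\in\sph}\frac{tG_t(t,u)}{G(t,u)},\qquad\sigma_0=\frac{d\psi_d}{8c_1}.$$
For $|\beta|\le\psi_d/2$ and $\sigma\in[\sigma_0,2\sigma_0]$, put
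\begin{gather*}
\varphi(t)=\int_1^t\frac{\psi(z)+\beta}z\,dz,\qquad U(y)=\log\frac{V_\infty}{\VG(P(y))}\ge0,\\
J_\sigma(y)=\sum_{i=1}^m\lambda_i\varphi(e^{y_i})+\sigma U(y).
\end{gather*}
With $P=P(y)$ and $\tau=n\sigma/\VG(P)$, formula \eqref{var} gives
\begin{equation}\label{grad}
\frac{\partial J_\sigma}{\partial y_i}=\lambda_i\big(\psi(e^{y_i})+\beta\big)-\tau\,\CG(P,\{u_i\}).
\end{equation}
A boundary point $x$ with $h_P(\nu_P(x))\ge d$ has $|x|\ge d$, so \eqref{rad} implies $n\CG(P,\{h_P\ge d\})\le c_1\VG(P)$. If $R(P)\ge1$, then by \eqref{spread} the sum of \eqref{grad} over those $i$ with $h_P(u_i)\ge d$ is at least $d\psi_d/2-2\sigma_0c_1=d\psi_d/4$. Thus
\begin{equation}\label{small}
|\nabla J_\sigma(y)|<\frac{d\psi_d}{4\sqrt m}\quad\text{implies}\quad P(y)\subset B^n.
\end{equation}

Assume \eqref{dini}. Choose $\beta\in[-\ee,0)$ so close to $0$ that $\psi(z)=-\beta$ implies $\psi\le\ee$ on $[0,z]$. We have $\varphi\ge-C$, and $\varphi(t)\to\infty$ both as $t\to0$ and as $t\to\infty$. So $J_{\sigma_0}$ attains its minimum at some $y$. From $J_{\sigma_0}(y)\le J_{\sigma_0}(0)\le C$ we get $U(y)\le C$, which with \eqref{small} gives \eqref{uniform}. At $y$ the expressions \eqref{grad} vanish. If $\CG(P,\{u_i\})>0$, then $h_P(u_i)=e^{y_i}$ and we take $\zeta(u_i)=\beta$. Otherwise $\psi(e^{y_i})=-\beta$, and we take $\zeta(u_i)=-\psi(h_P(u_i))\ge-\ee$.

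Now assume \eqref{holder}. We may suppose that $\alpha<1$ and $G\le Ct^\alpha$ for all $t$. Take $0<\beta\le\min\{\ee,\psi_d/2,\alpha\sigma_0/2\}$. Since $\psi(0)=0$,
$$\varphi(t)\ge-\alpha\sigma_0\log_+(1/t)-C.$$
Let $P=P(y)$ be centered, and let $h_P$ attain its minimum $h_0$ at $u_0\in\sph$. Then $\rho_P(u)\le nh_0/|\langle u,u_0\rangle|$, whence $\VG(P)\le Ch_0^\alpha$ and $U(y)\ge\alpha\log_+(1/h_0)-C$. As $e^{y_i}\ge h_0$, we conclude that $J_\sigma(y)\ge-C$.

Take $r=1$ and $\Gamma$ trivial. Each $P_0-\xi$ contains $B^n-\xi$, where $|\xi|\le1/d$. Hence $U\circ\gamma_0\le C$ and $J_\sigma\circ\gamma_0\le C$. Since $\varphi(0+)=-\infty$, we can fix $s$ so that Lemma~\ref{minimax} applies to every $J_\sigma$ with the same class $\mathcal A$. The corresponding levels $\ell(\sigma)$ are nondecreasing in $\sigma$, and $|\ell(\sigma)|\le C$. So there is a $\sigma\in(\sigma_0,2\sigma_0)$ at which $\ell'(\sigma)$ exists and is less than $M=1+2C/\sigma_0$.

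For small $t>0$, choose $\gamma\in\mathcal A$ with $\max J_{\sigma+t}\circ\gamma\le\ell(\sigma)+Mt$. Apply Lemma~\ref{minimax} to $J_\sigma\le J_{\sigma+t}$, with $Mt$ in place of $\ee$, to obtain $\xi$ and $y$. Then
$$tU(\gamma(\xi))=J_{\sigma+t}(\gamma(\xi))-J_\sigma(\gamma(\xi))\le2Mt.$$
By \eqref{var} and \eqref{rad}, the gradient of $\VG(P(\cdot))$ is bounded. It follows that
$$\VG(P(y))\ge V_\infty e^{-2M}-C\sqrt{Mt},\qquad|\nabla J_\sigma(y)|\le3\sqrt{Mt}.$$
Let $t\to0$. By \eqref{grad} and \eqref{small}, Lemma~\ref{limit} applies with $\psi+\beta$ in place of $\psi$. This proves the theorem with $\zeta=\beta$ and $v=V_\infty e^{-2M}$.
\end{proof}

\section{The Minkowski problem for general measures}\label{gen}

We come to the main theorem. Case (a), with assertion (i), contains the existence statement of \cite[Theorem~6.3]{GHXY}. If $G$ satisfies \eqref{power}, cases (b) and (c) together cover all $\psi$.

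\begin{theorem}\label{general}
Let $G$ be as in Section~\ref{prel}, and let $\psi:[0,\infty)\to[0,\infty)$ be continuous and positive on $(0,\infty)$. Let $\mu$ be a finite Borel measure on $\sph$ not concentrated on a closed hemisphere. Assume one of the following:

\noindent{\rm(a)} $\psi(0)=0$ and \eqref{dini} holds;

\noindent{\rm(b)} $\psi(0)=0$ and \eqref{holder} holds;

\noindent{\rm(c)} $\psi(0)>0$, \eqref{power} holds, and $\mu$ satisfies \eqref{smi} for all proper $L$.

\noindent Then there are a convex body $K\in\Ko$ and $\tau>0$ such that
$$(\psi\circ h_K)\mu=\tau\,\CG(K,\cdot).$$
Moreover, $K$ can be chosen as follows.

\noindent{\rm(i)} If $\psi(t)/t\to0$ as $t\to0+$, then $\Hm(\Xi_K)=0$.

\noindent{\rm(ii)} Suppose that $tG_t(t,u)\le Ct^q$ and $\psi(t)\ge ct^p$ for $0<t\le1$, where $0\le p<\min\{1,q\}$; this always holds in case {\rm(c)}. Then $\mu=\tau\,\widetilde C_{G,\psi}(K,\cdot)$. If $\mu$ is also discrete, $K$ is a polytope in $\Koo$.

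\noindent{\rm(iii)} In case {\rm(c)}, if $\mu$ and each $G(t,\cdot)$ are invariant under a finite group $\Gamma\subset O(n)$, then so is $K$.
\end{theorem}

\begin{proof}
Normalize $\mu$ to be a probability measure, and choose discrete probability measures $\mu_j\to\mu$ weakly. Take $\mu_j=\mu$ if $\mu$ is discrete, and average $\mu_j$ over $\Gamma$ for (iii). After discarding finitely many terms, all $\mu_j$ are $d$-spread with one $d$. In case (c), Lemma~\ref{widthlemma}(i) also provides $\theta$ and $A$ independent of $j$. Theorems~\ref{positive} and~\ref{zero} now give polytopes $P_j\subset B^n$ with $\VG(P_j)\ge v>0$ and
\begin{equation}\label{approx}
(\psi\circ h_{P_j}+\zeta_j)\mu_j=\tau_j\,\CG(P_j,\cdot),\qquad|\zeta_j|\le1/j,
\end{equation}
where $\zeta_j=0$ in case (c).

A subsequence of $P_j$ converges to some $K\in\Ko$ with $\VG(K)\ge v$. So $K$ is a convex body and $\CG(K,\sph)>0$. As $\psi\circ h_{P_j}\to\psi\circ h_K$ uniformly, taking total masses in \eqref{approx} shows that
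$$\tau_j\to\tau=\frac1{\CG(K,\sph)}\int_{\sph}\psi(h_K)\,d\mu,$$
and $\tau>0$ by \eqref{spread}. The weak limit of \eqref{approx} is \eqref{main}. Assertion (iii) holds because the $P_j$ can be chosen $\Gamma$-invariant.

For (i), note that \eqref{dini} holds, so we can take $\zeta_j\le0$. Applying \eqref{bdry} and \eqref{approx} to each facet, we see that the integral of $w$ over the facets of $P_j$ whose normals lie in $\{h_{P_j}<t\}$ is at most $C\sup_{0<z<t}\psi(z)/z$. For $0<a<1$, the function $w$ has a positive minimum on $\{a\le|x|\le1\}$. Hence, by \eqref{area},
$$S(P_j,\{h_{P_j}<t\})\le n\kappa_na^{n-1}+C(a)\sup_{0<z<t}\frac{\psi(z)}z.$$
The open set $\{h_K<t/2\}$ lies in $\{h_{P_j}<t\}$ for large $j$. By weak continuity of surface area measures, the same bound holds for $S(K,\{h_K=0\})$. Let $t\to0$ and then $a\to0$.

For (ii), observe that (b) or (c) holds, so we can take $\zeta_j\ge0$. Fix $p'$ with $p<p'<\min\{1,q\}$. If $x\in\partial P_j$ and $h=\langle x,\nu_{P_j}(x)\rangle<t$, then $h^{1-p}\le t^{p'-p}|x|^{1-p'}$. By \eqref{approx}, \eqref{bdry}, and \eqref{area},
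$$\mu_j(\{h_{P_j}<t\})\le Ct^{p'-p}\int_{\partial P_j}|x|^{q-p'+1-n}dx\le Ct^{p'-p}\sum_{k\ge0}2^{-k(q-p')}.$$
As before, it follows that $\mu(\{h_K=0\})=0$, and we may divide \eqref{main} by $\psi\circ h_K$. If $\mu$ is discrete, then $P_j=\bigcap_i\{x:\langle x,u_i\rangle\le h_{P_j}(u_i)\}$ and $h_{P_j}(u_i)\to h_K(u_i)>0$. Thus $K$ has the form \eqref{Py}.
\end{proof}

We do not know whether \eqref{main} is always solvable when $\psi(0)=0$ and both \eqref{dini} and \eqref{holder} fail.

\section{The dual Minkowski problem}\label{dmp}

We now take $\psi\equiv1$ and $G(t,u)=t^q/q$. A dilation absorbs the constant $\tau$. The hemisphere condition can be removed as well, by symmetrizing the measure and then cutting the solution with a cone. A device of this kind was used for the $L_p$ Minkowski problem in \cite{BBCY}.

\begin{theorem}\label{dual}
Let $q>0$, and let $\mu$ be a nonzero finite Borel measure on $\sph$ satisfying \eqref{smi} for all proper $L$. Then $\mu=\Cq(K,\cdot)$ for some convex body $K\in\Ko$.
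\end{theorem}

\begin{proof}
Choose a maximal orthonormal system $v_1,\dots,v_k$, possibly empty, such that $\mu$ is concentrated on the cone
$$O=\{x\in\R^n:\langle x,v_i\rangle\ge0\text{ for }i=1,\dots,k\}.$$
Let $\Gamma$ be the group of order $2^k$ generated by the reflections $g_i$ in $v_i^\perp$. The measure $\bar\mu=\sum_{g\in\Gamma}g_*\mu$ is $\Gamma$-invariant and satisfies \eqref{smi}.

We claim that $\bar\mu$ is not concentrated on a closed hemisphere. The set $N$ of $v\in\R^n$ with $\langle\cdot,v\rangle\ge0$ on the support of $\bar\mu$ is a $\Gamma$-invariant convex cone. By \eqref{smi}, it contains no line. If $v\in N\setminus\{o\}$, then $\sum_ggv$ is therefore a nonzero element of $N$. It is orthogonal to every $v_i$, which contradicts maximality and proves the claim.

By Theorem~\ref{general}, there is a $\Gamma$-invariant convex body $\bar K\in\Ko$ with $\Cq(\bar K,\cdot)=\bar\mu$. Then $K=\bar K\cap O$ is a convex body. The images of $\sph\cap O$ under $\Gamma$ tile $\sph$ up to a null set, so \eqref{rad} yields
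\begin{equation}\label{fold}
\sum_{g\in\Gamma}g_*\Cq(K,\cdot)=\Cq(\bar K,\cdot)=\sum_{g\in\Gamma}g_*\mu.
\end{equation}
If $u$ is an outer normal to $\bar K$ at $x\in\inte O$, then $0\le\langle x-g_ix,u\rangle=2\langle x,v_i\rangle\langle u,v_i\rangle$, so $u\in O$. Thus $\Cq(K,\cdot)$, like $\mu$, is concentrated on $O$. Push \eqref{fold} forward under the map that sends each $u$ to the unique point of its orbit in $O$. The result is $2^k\Cq(K,\cdot)=2^k\mu$.
\end{proof}

The case $q=n$ of the next theorem is contained in the main result of \cite{BHZ}.

\begin{theorem}\label{poly}
Let $q>0$, and let $\mu$ be a finite discrete measure that is not concentrated on a closed hemisphere and satisfies \eqref{smi} for all essential $L$. Then $\mu=\Cq(P,\cdot)$ for a polytope $P\in\Koo$.

In particular, for $0<q\le1$, a finite discrete measure is the $q$th dual curvature measure of a polytope in $\Koo$ if and only if it is not concentrated on a closed hemisphere.
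\end{theorem}

\begin{proof}
Combine Lemma~\ref{widthlemma}(ii) and Theorem~\ref{positive}, and dilate. For $q\le1$, \eqref{smi} follows from the hemisphere condition. That condition is necessary because, for $P\in\Koo$, the measures $\Cq(P,\cdot)$ and $S(P,\cdot)$ have the same support.
\end{proof}

A measure supported on the facet normals of a simplex has no essential subspace. Theorem~\ref{poly} therefore shows that \eqref{smi} is not necessary when $q>1$. Nevertheless, its constants cannot be raised in that theorem when $q<n$.

\begin{proposition}\label{sharp}
Let $k$ be an integer with $1\le k<q<n$. There is a discrete probability measure $\mu$, not concentrated on a closed hemisphere, which is not of the form $\Cq(K,\cdot)$ with $K\in\Koo$, although \eqref{smi} holds for all proper subspaces except one $k$-dimensional subspace $L$, for which $\mu(L)=k/q$.
\end{proposition}

\begin{proof}
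Fix $L$, and let $\mu=(k/q)\mu_1+(1-k/q)\mu_2$. Here $\mu_1$ and $\mu_2$ are the uniform probability measures on the unit vectors of $N$ lines in general position in $L$ and $L^\perp$, respectively, with a single line used in a space of dimension one. Let $L'\ne L$ be proper. Then $\mu(L')$ is at most $k/q+n/N$ if $L'\supset L$, at most $1-k/q+n/N$ if $L'\supset L^\perp$, and at most $n/N$ otherwise. Since $q<n$, \eqref{smi} holds for $L'$ when $N$ is large.

Suppose that $\mu=\Cq(K,\cdot)$ with $K\in\Koo$. By \eqref{bdry}, $\nu_K\in L\cup L^\perp$ almost everywhere. Let $x_L$ be the orthogonal projection of $x$ on $L$. Apply the divergence theorem to $|x|^{q-n}x_L$, whose flux through $r\sph$ is $O(r^q)$. This gives
$$n\mu(L)=\int_K|x|^{q-n}\Big(k-(n-q)\frac{|x_L|^2}{|x|^2}\Big)dx<kI_q(K)=\frac{nk}q,$$
a contradiction.
\end{proof}

It is natural to ask whether $K$ in Theorem~\ref{dual} can be taken in $\Koo$ when $\mu$ is not concentrated on a closed hemisphere. For $q=n$, particular solutions with $o\in\partial K$ are known; see \cite{BBC,CW}. Our last result shows that for every $q>0$ there may be no other kind, and that even the conclusion $\Hm(\Xi_K)=0$ of \cite[Theorem~6.3]{GHXY} has to be given up when $\psi\equiv1$.

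\begin{theorem}\label{boundary}
Let $n\ge3$ and $q>0$, and let $\Sigma=\Sigma_{1/2}(v_0)$ for some $v_0\in\sph$. There is an $M=M(n,q)$ with the following property. Suppose that $f\ge1$ on $\sph$, $f=1$ outside $\Sigma$, and $M<\int f\,du<\infty$. Then every convex body $K\in\Ko$ with $d\Cq(K,\cdot)=f\,du$ has $\Hm(\Xi_K)>0$, and hence $o\in\partial K$.
\end{theorem}

\begin{proof}
Let $K$ be a solution with $\Hm(\Xi_K)=0$, and put $\delta=R(K)^{-q}$. Since $\int f\,du\le\kappa_n/\delta$, it suffices to bound $\delta$ from below, and we may assume that $\delta<1/2$. Constants depend only on $n$ and $q$. Dilate $K$ so that $R(K)=1$. Then $\Cq(K,\cdot)\ge\delta\,\Hm$, with equality outside $\Sigma$. For a suitable $a=a(n)\in(0,1)$, we shall estimate in two ways the area of
$$\Omega=\{x\in\partial K:|x|\ge a,\ \nu_K(x)\notin\Sigma\}.$$

The body $K$ contains a unit vector $v$, and boundary points with normals in $\Sigma_{1/2}(v)$ have norm at least $1/2$. By \eqref{bdry},
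$$c\delta\le\Cq(K,\Sigma_{1/2}(v))\le CV_n(K).$$
The isoperimetric inequality then shows that $S=\Hm(\partial K)\ge c\delta^{(n-1)/n}$. Since $\int_{\partial K}\nu_K\,dx=o$, we have $S(K,\sph\setminus\Sigma)\ge S/3$. The surface area of a convex body is comparable to the product $a_2\cdots a_n$ of its $n-1$ largest semiaxes. Each semiaxis of $K\cap aB^n$ is at most $n$ times the corresponding one of $K$. The largest is at most $a$, whereas that of $K$ is at least $1/(2n)$. Hence $\Hm(\partial K\cap aB^n)\le C(n)aS$, and we fix $a$ so that this is at most $S/6$. Thus
\begin{equation}\label{lower}
\Hm(\Omega)\ge c\delta^{(n-1)/n}.
\end{equation}

Choose orthonormal coordinates so that at least the fraction $1/(2n)$ of this area is carried by the set $\Omega'$ of $x\in\Omega$ for which $\nu_K(x)$ is a positive multiple of $(z(x),1)$ with $z(x)\in[-1,1]^{n-1}$. The function $H(z)=h_K(z,1)$ is convex and nonnegative. If $x=(x',x_n)\in\partial K$ has outer normal $(z,1)$ with $z\in[-1,1]^{n-1}$, then $x'$ is a subgradient of $H$ at $z$ and $x_n=H(z)-\langle x',z\rangle$. So
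\begin{equation}\label{xx}
|x|\le H(z)+(1+\sqrt n)|x'|.
\end{equation}
For $s=2^{-k}\sqrt n$, $k=0,1,\dots$, let
$$N_s=\{z\in[-1,1]^{n-1}:H(z)\le s\},\qquad\Omega_s=\{x\in\Omega':s/2<H(z(x))\le s\}.$$
Because $\Hm(\Xi_K)=0$, the sets $\Omega_s$ cover almost all of $\Omega'$.

On $\Omega_s$ we have $\langle x,\nu_K(x)\rangle|x|^{q-n}\ge cs$. By \eqref{bdry}, for Borel sets $E\subset N_s$,
\begin{equation}\label{pull}
\Hm(\{x\in\Omega_s:z(x)\in E\})\le C\delta\,\Hm(E)/s.
\end{equation}
In particular, $x'=\nabla H(z(x))$ for almost all $x\in\Omega_s$. Let $e\in\R^{n-1}$ be a unit vector and $\lambda>0$. On each chord of $N_s$ parallel to $e$, the total variation of $H$ is at most $2s$. So $|\partial_eH|\ge\lambda$ only on a part of the chord of length at most $2s/\lambda$. Writing $N_s|e^\perp$ for the orthogonal projection in $\R^{n-1}$, we deduce from \eqref{pull} that
\begin{equation}\label{steep}
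\Hm(\{x\in\Omega_s:|\langle x',e\rangle|\ge\lambda\})\le\frac{C\delta}\lambda\,\mathcal H^{n-2}(N_s|e^\perp).
\end{equation}

We claim that, with $\beta=1/(2(n-1+q))$,
\begin{equation}\label{layer}
\Hm(\Omega_s)\le C\min\{\delta,\,(s^q/\delta)^\beta\}.
\end{equation}
If $s\ge a/2$, the first bound follows from \eqref{pull}. If $s<a/2$, then \eqref{xx} gives $|x'|\ge c$ on $\Omega_s$, and the first bound follows by applying \eqref{steep} to each coordinate direction.

For the second bound, let $\omega\le1$ be the inradius of $N_s$. By \eqref{pull} we may assume that $\omega>0$. On the ball of radius $\omega/2$ concentric with an inball, all subgradients of $H$ have norm at most $2s/\omega$. By \eqref{xx}, the corresponding boundary points have norm at most $Cs/\omega$. Now \eqref{rad} gives $\delta\omega^{n-1}\le C(s/\omega)^q$, that is,
$$\sqrt\omega\le C(s^q/\delta)^\beta.$$
The convex set $N_s$ lies in a slab of width $C\omega$. Since $n-1\ge2$, we can choose $e$ parallel to this slab, and then $\mathcal H^{n-2}(N_s|e^\perp)\le C\omega$. With $\lambda=\sqrt\omega$, the set in \eqref{steep} has area at most $C\sqrt\omega$. The map $x\mapsto x'$ takes the rest of $\Omega_s$ injectively into $\{|x'|\le1,\ |\langle x',e\rangle|<\sqrt\omega\}$, with Jacobian at least $1/\sqrt n$. So the rest also has area at most $C\sqrt\omega$, and \eqref{layer} is proved.

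Sum \eqref{layer} over $s$. The terms with $(s^q/\delta)^\beta\le\delta$ are dominated by a geometric series with sum at most $C\delta$, and there are at most $C\log(1/\delta)$ other terms. Comparison with \eqref{lower} yields $\delta^{(n-1)/n}\le C\delta\log(1/\delta)$. Hence $\delta\ge c$, as required.
\end{proof}

\end{document}
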